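\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,textcomp}
\usepackage[margin=2.5cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{claim}{Claim}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lct}{\operatorname{lct}}

\title{Stability thresholds of Fano threefolds of rank $2$ and degree $30$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\delta$-invariant of every smooth Fano threefold in the family \textnumero 2.22 for every polarization. The anticanonical $\delta$-invariant of each K-stable smooth member is $\frac{160}{153}$.
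\end{abstract}

\maketitle

Let $X$ be a smooth complex Fano threefold in the family \textnumero 2.22, that is, the blow up $\pi\colon X\to\mathbb{P}^3$ of a smooth rational quartic curve $C_4$. The only quadric $Q$ through $C_4$ is smooth, and one of its rulings consists of trisecants of $C_4$. Define the \emph{index} of a point $P\in C_4$ to be the local intersection number on $Q$ of $C_4$ with the trisecant through $P$, and let $e\in\{2,3\}$ be the largest index. If $e=2$, there are exactly four points of index $2$, and $C_4$ can be given in $Q\cong\mathbb{P}^1\times\mathbb{P}^1$ by
$$
u\big(x^3+\lambda x^2y\big)=v\big(y^3+\lambda y^2x\big),\qquad \lambda\notin\{0,\pm1,\pm3\}.
$$
Cheltsov and Park \cite{CP} proved that $X$ is K-stable in this case, as conjectured in \cite{Book}.

\begin{example}
Two threefolds have $e=3$. The one given by $ux^3=vy^3$ is K-polystable, and the one given by $ux^3=v(y^3+y^2x)$ is strictly K-semistable, see \cite{Book,CP,Limits}.
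\end{example}

Later, the singular K-polystable limit of the family was found in \cite{Limits}, which completed the description of its K-moduli space. For the stability threshold of \cite{FO,BJ}, these results say that $\delta(X)>1$ if $e=2$, and $\delta(X)=1$ if $e=3$. The proof in \cite{CP} tests only divisors invariant under a finite group, and we know of no explicit lower bound larger than $1$ in the literature.

In this note we find the exact value, for all polarizations and with a boundary. Let $E$ be the $\pi$-exceptional surface, $H$ the pull back of a plane, and $\Qt$ the proper transform of $Q$. Every ample $\mathbb{Q}$-divisor on $X$ is proportional to
$$
L=(a+3)H-E
$$
for some rational $a>0$, and $a=1$ gives $-K_X$. We have $V:=L^3=a^3+9a^2+15a+5$. Fix a rational number $c\in[0,1)$. For a prime divisor $G$ over $X$, let $A(G)$ be its log discrepancy with respect to $(X,c\Qt)$, and put
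$$
S(G)=\frac1V\int_0^\infty\mathrm{vol}(L-uG)\,du,\qquad \delta\big(X,c\Qt;L\big)=\inf_G\frac{A(G)}{S(G)}.
$$
The local threshold $\delta_p$ is the infimum over those $G$ whose center contains the point $p$. We abbreviate
$$
[b_4,b_3,b_2,b_1,b_0]=\frac{b_4a^4+b_3a^3+b_2a^2+b_1a+b_0}{8V},
$$
so that $1=[0,8,72,120,40]$, and we set
\begin{align*}
q&=[1,12,54,76,29], & \sigma&=[3,36,102,100,25],\\
U_2&=[12,128,348,336,94], & U_3&=[16,168,456,440,120],\\
R_2&=[10,104,264,232,58], & R_3&=[14,144,360,304,76].
\end{align*}

\begin{theorem}
For every smooth $X$ in the family \textnumero 2.22 and all $a$ and $c$ as above,
\begin{equation}\label{main}\tag{$\bigstar$}
\delta\big(X,c\Qt;L\big)=\min\left\{\frac{1-c}{q},\ \frac{2-c}{q+\sigma},\ \frac{e+2-c}{U_e},\ \frac{e+1}{R_e}\right\}.
\end{equation}
In particular, if $e=2$, then
$$
\delta(X)=\frac{160}{153}.
$$
In this case exactly four prime divisors over $X$ compute $\delta(X)$. They are given by weighted blow ups, with weights $(1,2,1)$, of the four points of $\Qt\cap E$ over the points of index $2$. At every other point $p$ one has $\delta_p(X)\geqslant\frac{180}{167}$.
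\end{theorem}

\begin{remark}
All four terms are needed. For $e=2$ and $c=0$ they give the minimum, in the order written, on four consecutive intervals separated by $a\approx0.130$, $0.646$, $1.562$. Note that \eqref{main} does not decide whether $(X,L)$ is K-stable for every $L$, and we do not address that question.
\end{remark}

\begin{corollary}
Put $c_0=1-\sqrt{4-\frac23\sqrt{33}}\approx0.587$. For rational $c\in[0,1)$, the log Fano pair $(X,c\Qt)$ is K-semistable if and only if $c<c_0$. It is K-stable if and only if $c<c_0$ and $e=2$.
\end{corollary}

\begin{proof}
We have $-K_X-c\Qt\sim_{\mathbb{Q}}(1-c)L$ for $a=\frac{1+c}{1-c}$. We will see that each term in \eqref{main} is $A(G)/S(G)$ for some divisor $G$. By the valuative criterion and \cite{FO,BJ}, it remains to find the signs of the numbers $\frac{A(G)}{1-c}-S(G)$. For the first term this number is
$$
1-q=-\frac{(a+1)^4-24(a+1)^2+12}{8V},
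$$
which has the sign of $c_0-c$. For the second term it is $[0,0,12,24,6]$. For the third it is $[0,0,12,24,6]$ if $e=2$, and $0$ if $e=3$. For the fourth it is $[2,16,24,8,2]$ if $e=2$, and $[2,16,24,16,4]$ if $e=3$.
\end{proof}

Irrational walls for other threefold pairs were found in \cite{Loginov,DJKQ}.

The rest of the note is the proof of Theorem. It does not use the K-stability of $X$. Near each point, we degenerate basis type divisors until they are invariant under a two-dimensional torus, and then compute their thresholds from lattice polygons. The use of bases compatible with two filtrations, together with inversion of adjunction, is due to Abban and Zhuang \cite{AZ}, and Lemmas~\ref{degeneration} and \ref{cone} are versions of their method. Degeneration to initial terms was applied to $\delta$-invariants in \cite{BJ,Golota}. For $a=1$, the refinements by the quadric and by a plane already appear in \cite{CP}.

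Put $d=a+3$ and $u_+=\max\{u,0\}$, and let $\kappa$ be the reciprocal of the right hand side of \eqref{main}. Take $m$ sufficiently divisible, and put $N=h^0(X,mL)=\frac{V}{6}m^3+O(m^2)$. The symbols $\approx$ and $\lesssim$ now denote equality and inequality up to $O(1/m)$, with constants that depend \emph{only on $a$ and $c$}. Our estimates are uniform in this sense because each of them comes from one of finitely many lattice sums.

We call coordinates on $\mathbb{P}^3$ \emph{standard} if $Q=\{x_0x_3=x_1x_2\}$ and the function $x_2/x_0$ is constant on the trisecants. We identify forms with polynomials on the chart $x_0=1$, and put
$$
t=x_1,\qquad s=x_2,\qquad z=x_3-x_1x_2.
$$
Any point of $Q$ can be taken as the origin. Unless stated otherwise, weights refer to $(x_1,x_2,x_3)$.

Let $C\subset Q$ be any effective divisor linearly equivalent to $C_4$. Its equation is
$$
\varphi=sg(t)-h(t),
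$$
where $g$ and $h$ have degree at most $3$. We keep the notation $\pi$, $E$, $\Qt$ for the blow up of $C$. Let $\HH$ be the space of linear forms, and let $\M_C$ be the seven-dimensional space of cubic forms vanishing on $C$. It is spanned by $z\HH$ and three cubics that restrict to $\varphi$, $s\varphi$, $s^2\varphi$ on $Q$. Put $W_C=\HH^{ma}\M_C^m$. If $0\leqslant u\leqslant\frac d2$ and $mu\in\mathbb{Z}$, then
\begin{equation}\label{flag}
\Big\{\frac{F}{z^{mu}}\Big\vert_Q\ :\ F\in W_C,\ z^{mu}\text{ divides }F\Big\}
=\varphi^{m(1-u)_+}\big\langle t^is^k\ :\ i\leqslant m\beta,\ k\leqslant m\alpha\big\rangle,
\end{equation}
where
$$
(\alpha,\beta)=\begin{cases}(a+2-u,\ a+u)&\text{if }u\leqslant1,\\ (d-2u,\ d-2u)&\text{if }u\geqslant1.\end{cases}
$$
Indeed, the inclusion $\subseteq$ holds even with $H^0(\mathcal{I}_C^m(md))$ in place of $W_C$, since $z,\varphi$ is locally a regular sequence. The opposite inclusion is given by the subspaces $z^{mu}\HH^{m(a+u)}\M_C^{m(1-u)}$ for $u\leqslant 1$ and $z^{mu}\HH^{m(d-2u)}$ for $u\geqslant1$. It follows that $W_{C_4}=H^0(X,mL)$, and that $\dim W_C=N$ for every $C$.

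The averages of $u$, $\frac\alpha2$, $\frac\beta2$, $(u-1)_+$ for the probability measure $\frac6V\alpha\beta\,du$ are, respectively, the numbers $q$ and $\sigma$ above and
$$
\tau=[3,36,78,52,13],\qquad f=[1,4,6,4,1].
$$

The \emph{initial form} of a polynomial is its part of lowest weight. Consider weights $(k,l,k+l)$. Then $z$ is homogeneous, and the initial form of $\varphi$, say of weight $n$, defines a divisor $C^0\subset Q$. By dimension count, the initial forms of $\M_C$ span $\M_{C^0}$, and those of $W_C$ span $W_{C^0}$. Suppose that $k,l\geqslant0$ are coprime and $n\leqslant k+l$, and let $G$ be the divisor defined by these weights. Then $\ord_G(E)=n$ and $\ord_G(\Qt)=k+l-n$. Average the weights in \eqref{flag} for $C^0$, subtract $n$, and use $(1-u)_+=1-u+(u-1)_+$. This gives
\begin{equation}\label{toric}
S(G)=(k+l-n)q+k\tau+l\sigma+nf.
\end{equation}

Thus $\Qt$ has $A=1-c$ and $S=q$ by \eqref{flag}, and the blow up of a trisecant has $A=2-c$ and
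$$
S=q+\sigma=[4,48,156,176,54].
$$
At a point of index $j$, the weights $(1,j,j+1)$ give a divisor with $A=j+2-c$ and
$$
S=U_j:=q+\tau+j(\sigma+f).
$$
This agrees with the values of $U_2$ and $U_3$ above. So the first three terms of \eqref{main} are upper bounds for $\delta(X,c\Qt;L)$. The fourth will appear in Lemma~\ref{onE}.

\begin{claim}
Put $\rho=[2,24,84,88,23]$. Then $U_j\leqslant(j+2-c)\kappa$ for $1\leqslant j\leqslant e$, and none of the numbers
\begin{equation}\label{five}
\frac{q}{1-c},\qquad\frac{q+\sigma}{2-c},\qquad\frac{U_1}{3-c},\qquad\frac{R_2}{3},\qquad\rho
\end{equation}
exceeds $\kappa$. Moreover, $\tau\leqslant\frac{R_2}3$, and if $a\leqslant1$ then $\tau+f\leqslant\frac{R_2}{3}$.
\end{claim}

\begin{proof}
If $\sigma+f\geqslant\kappa$, then $U_j-(j+2-c)\kappa$ is non-decreasing in $j$ and non-positive for $j=e$. If $\sigma+f<\kappa$, then also $\tau<\kappa$, and $U_j\leqslant(1-c)\kappa+\kappa+j\kappa$.

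Comparing coefficients gives $\frac{R_2}3\leqslant\frac12\big(\frac{R_3}4+\frac{U_3}5\big)$, so $\frac{R_2}{3}\leqslant\kappa$ for both values of $e$. Next,
$$
\tfrac{q+\sigma}{2}-\rho=[0,0,-6,0,4],\qquad \tfrac{U_2}{4}-\rho=[1,8,3,-4,\tfrac12].
$$
The first number is positive for $a\leqslant\frac23$ and the second for $a\geqslant\frac23$, so $\rho\leqslant\kappa$. Finally, $R_2-3\tau=[1,-4,30,76,19]$ is always positive, and $R_2-3(\tau+f)=[-2,-16,12,64,16]$ is positive for $a\leqslant1$.
\end{proof}

Let $\mu$ be the maximum of the numbers \eqref{five} if $e=2$, and let $\mu=\kappa$ if $e=3$. In both cases $\mu\leqslant\kappa$, and all numbers \eqref{five} are at most $\mu$.

Now we set up the degenerations. Let $Y$ be the blow up of $\mathbb{A}^3$ along a curve $C$ that lies in a surface $Q$. Here $C$, or both $C$ and $Q$, may be empty. A \emph{system} $\W$ is a finite collection of spaces of polynomials in the $m$-th power of the ideal of $C$, of total dimension $N$. A choice of a basis in each space gives a \emph{basis divisor}
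$$
D=\frac1{mN}\sum_{i=1}^N\big(\pi^*\{F_i=0\}-mE\big).
$$
For a divisor $G$ over $Y$, and a point $p$ near which $Y$ and $\Qt$ are smooth, put
$$
S(\W;G)=\max_D\ord_G(D),\qquad\Lambda_p(\W)=\sup_D\frac{1}{\lct_p(Y,c\Qt;D)}.
$$
The maximum is attained by any bases compatible with the filtration by $\ord_G$. We have $S(W_{C_4};G)\to S(G)$ as $m\to\infty$ by \cite{BJ}. Hence the inequality $\geqslant$ in \eqref{main} will follow once we show that $\Lambda_p(W_{C_4})\lesssim\kappa$ for all $p\in X$. In the computations below all orders of vanishing are $O(m)$, so we may discard a part of $\W$ of dimension $O(m^2)$ when we evaluate $S(\W;G)$.

Given integer weights $(\omega_1,\omega_2,\omega_3)$, let $\gr\W$ be the system obtained by replacing each space of $\W$ with its spaces of initial forms, one for each weight. Let $\psi_\varepsilon$ multiply the $i$-th coordinate by $\varepsilon^{-\omega_i}$.

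\begin{lemma}\label{degeneration}
Suppose that $\psi_\varepsilon(\pi(p))$ has a limit in $\mathbb{A}^3$ as $\varepsilon\to0$, and that the flat limits of $\psi_\varepsilon(C)$ and $\psi_\varepsilon(Q)$ are smooth or empty near this limit. Let $p^0$ be the limit of $\psi_\varepsilon(p)$ in the family of blow ups. Then $\Lambda_p(\W)\leqslant\Lambda_{p^0}(\gr\W)$.
\end{lemma}

\begin{proof}
Let $D$ be a basis divisor, and let $G$ compute its threshold at $p$. Two filtrations of a vector space have a common compatible basis. Let $D'$ be given by bases compatible with both $\ord_G$ and the weights. Then $\ord_G(D')\geqslant\ord_G(D)$, so the threshold of $D'$ at $p$ is at most that of $D$. The family of blow ups is smooth near $p^0$, and the limit of $\psi_\varepsilon(D')$ is a basis divisor of $\gr\W$. The assertion follows from the lower semicontinuity of log canonical thresholds \cite{DK}.
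\end{proof}

\begin{lemma}\label{cone}
Let $p$ be the origin of a chart $\mathbb{A}^3\subset Y$ with coordinates $\xi_1,\xi_2,\xi_3$. For coprime non-negative weights $\omega$ of these coordinates, at least two of them positive, let $G_\omega$ be the exceptional divisor of the weighted blow up.
\begin{enumerate}
\item[(i)] Suppose that $\W$ and the boundary are homogeneous for $\omega$. Let $\Omega$ be the set of points $p'\ne p$ whose coordinates of weight $0$ vanish. Then
$$
\Lambda_p(\W)\leqslant\max\Big\{\frac{S(\W;G_\omega)}{A(G_\omega)},\ \sup_{p'\in\Omega}\Lambda_{p'}(\W)\Big\}.
$$
\item[(ii)] Suppose that they are homogeneous for $(1,\nu,0)$ and $(0,0,1)$. Then $\Lambda_p(\W)$ is at most the supremum of $S(\W;G)/A(G)$, where $G$ is $G_{(1,\nu,0)}$ or a surface through $p$ that is homogeneous for both weights.
\item[(iii)] If they are homogeneous for $(1,\nu,0)$ and $(1,0,\nu)$, the same holds with $G_{(1,0,\nu)}$ added to the list.
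\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be an effective $\mathbb{Q}$-divisor with homogeneous components that is log canonical along $\Omega$. Let $\widehat{\Delta}$ be its proper transform on the weighted blow up $\widehat{Y}$. The pair $(G_\omega,\mathrm{Diff}(\widehat\Delta))$ is the quotient by $\mathbb{G}_m$ of the pair $(\mathbb{A}^3,\Delta)$ with the center of $G_\omega$ removed. So it is log canonical over $p$. By inversion of adjunction \cite{Kawakita}, the pair $(\widehat{Y},G_\omega+\widehat\Delta)$ is log canonical over $p$. Hence $(\mathbb{A}^3,\Delta)$ is log canonical at $p$ if the log discrepancy of $G_\omega$ is non-negative. This proves (i).

In (ii), the homogeneous surfaces are $\xi_3=0$, $\xi_1=0$ and $\xi_2=b\xi_1^\nu$. Any finite union of them has simple normal crossings along $\Omega=\{\xi_3=0\}\setminus p$, so (i) applies. In (iii), they are the coordinate planes and the surfaces $\xi_1^\nu=b\xi_2\xi_3$. They have simple normal crossings along $\Omega$ away from the $\xi_2$-axis. At a point of this axis we apply (i) again, with the weights $(1,0,\nu)$.
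\end{proof}

Most of our degenerations lead to one of three spaces of cubics. Put
$$
T=\langle x_0,x_1,x_2\rangle,\quad I=\langle x_0,x_1\rangle,\quad J=\langle x_0,x_2\rangle,\quad B=\langle x_0^2,x_0x_1,x_0x_2,x_1^2\rangle.
$$
For $j\in\{1,2,3\}$, let $\nu=\max\{j,2\}$, and let $w$ be a non-zero form of degree $\nu$ in $x_0,x_1,x_2$. Define
$$
\M_1=wT+x_3B,\qquad\M_2=wJ+x_3IJ+\langle x_0x_3^2\rangle,\qquad\M_3=\langle w\rangle+x_3B+x_3^2I.
$$

\begin{lemma}\label{models}
The space $\HH^{ma}\M_j^m$ contains $N+O(m^2)$ linearly independent forms
$$
w^{m(1-r)_+}x_3^{mr}x_0^{i_0}x_1^{i_1}x_2^{i_2},
$$
where, for each $r$, the pair $(i_1,i_2)$ runs over the lattice points of a convex polygon. Up to $O(1/m)$, the averages $n_1$, $n_2$, $n_3$, $\gamma$ of $\frac{i_1}m$, $\frac{i_2}m$, $r$, $(1-r)_+$ are as follows:
$$
\begin{array}{c|c|c|c}
&j=1&j=2&j=3\\ \hline
n_1&[2,24,84,88,22]&[2,24,72,56,14]&[2,24,72,88,22]\\
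n_2&[2,24,60,56,14]&[2,24,72,72,18]&[2,24,60,40,10]\\
n_3&[2,24,84,88,22]&[2,24,84,104,36]&[2,24,96,136,44]\\
\gamma&[0,0,12,32,18]&[0,0,12,32,8]&[0,0,12,16,4]
\end{array}
$$
In particular, $n_1,n_2\leqslant\rho$ in all cases, and $n_3\leqslant\rho$ for $j=1$.
\end{lemma}

\begin{proof}
We omit the factor $m$ in all exponents. Multiplying the generators, we obtain $w^{(1-r)_+}x_3^r$ times the following spaces of monomials:
$$
\begin{array}{c|l|l}
j=1&T^{a+1-r}B^r&0\leqslant r\leqslant1\\
&T^{a+1-r}B&1\leqslant r\leqslant a+1\\ \hline
j=2&T^aI^rJ&0\leqslant r\leqslant1\\
&T^{a+1-r}IJ&1\leqslant r\leqslant a+1\\
&x_0^{r-a-1}(IJ)^{a+2-r}&a+1\leqslant r\leqslant a+2\\ \hline
j=3&T^aB^r&0\leqslant r\leqslant1\\
&T^aB^{2-r}I^{r-1}&1\leqslant r\leqslant2\\
&T^{a+2-r}I&2\leqslant r\leqslant a+2
\end{array}
$$
Each polygon is a triangle with some corners cut off. Let $v_0$ be twice its area, and let $v_1$, $v_2$ be six times the integrals of the two coordinates over it. Then
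$$
\begin{array}{l|l|l|l}
&v_0&v_1&v_2\\ \hline
T^{b-2y}B^y&b^2-2y^2&b^3-4y^3&b^3-6y^2(b-y)\\
T^{b-1-y}I^yJ&b^2-1-y^2&b^3-3b+2-y^3&b^3-1-y^2(3b-2y)\\
(IJ)^y&2y^2&3y^3&3y^3\\
T^{b-1-y}B^yI^{1-y}&b^2-1-y^2&b^3-1-3y^2&b^3-3b+2-y^2(3b-3-y)
\end{array}
$$
In all three cases $3\int v_0\,dr=V$, which gives the number of forms. The averages are given by
$$
Vn_1=\int v_1\,dr,\quad Vn_2=\int v_2\,dr,\quad Vn_3=3\int rv_0\,dr,\quad V\gamma=3\int(1-r)_+v_0\,dr.\qedhere
$$
\end{proof}

Let $\Gamma_j\subset Q$ be the divisor with $\varphi=s-t^j$. It contains the line $t=\infty$ with multiplicity $3-j$. \emph{In the next four lemmas, either $C=C_4$ and $p\in X$, or $C=\Gamma_i$ with $1\leqslant i\leqslant e$ and $p$ is a point of its blow up that lies over the chart $x_0\neq0$.} In this chart $\Gamma_i$ is smooth, and indices are defined as before. A line $s=\mathrm{const}$ through such a point can meet $C$ in a single point only if $e=3$. We write $W=W_C$.

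\begin{lemma}\label{general}
If $C\ne\Gamma_1$ and $p\notin\Qt\cup E$, then $\Lambda_p(W)\lesssim\rho$.
\end{lemma}

\begin{proof}
The curve $C$ is reduced. Projection from $p$ defines an involution of $Q$ that exchanges the rulings. Comparing bidegrees, we see that $C$ and its image have no common component, so $p$ lies on finitely many secants of $C$. Hence a general plane $\Pi$ through $p$ meets $C$ in four distinct points of the smooth conic $\Pi\cap Q$, and no line through two of them contains $p$. Blowing up these four points and $p$, we get a del Pezzo surface $\Sigma$ of degree $4$. Let $\mathbf{e}_1,\ldots,\mathbf{e}_4,\mathbf{e}$ be the exceptional curves, and let $\ell$ be the class of a line.

Choose affine coordinates $\xi_1,\xi_2,\xi_3$ centered at $p$ with $\Pi=\{\xi_3=0\}$. Apply Lemma~\ref{degeneration} with the weights $(0,0,1)$ and then $(1,1,0)$, and call the result $\W$. Omitting $m$ in the exponents, we see that $W$ contains
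$$
\xi_3^u\HH^{a-u}\M_C\quad(0\leqslant u\leqslant a),\qquad\xi_3^uz^{u-a}\M_C^{a+1-u}\quad(a\leqslant u\leqslant a+1).
$$
The ideal of the four points is generated by two conics, and $\M_C$ restricts onto its part of degree $3$. So, after division by $\xi_3^u$ and by a unit at $p$, these spaces restrict to the complete linear series of $(d-u)\ell-\sum\mathbf{e}_i$ and $(a+1-u)(3\ell-\sum\mathbf{e}_i)$. Since $3\int_3^d(b^2-4)\,db+5=V$, they account for all but $O(m^2)$ dimensions. Averaging $u$ gives
$$
S(\W;\Pi)\approx[2,24,60,40,10]\leqslant\rho.
$$

Let $\ell_i\sim\ell-\mathbf{e}-\mathbf{e}_i$ and $\mathcal{C}\sim2\ell-\mathbf{e}-\sum\mathbf{e}_i$ be the five disjoint $(-1)$-curves that meet $\mathbf{e}$. For $b\geqslant3$, the divisor $b\ell-\sum\mathbf{e}_i-v\mathbf{e}$ is pseudo-effective exactly for $v\leqslant\min\{b,\frac{3b-4}2\}$. Its Zariski decomposition $\mathsf{P}+\mathsf{N}$ has
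$$
\mathsf{N}=(v-b+1)_+\sum\ell_i+(v-2b+4)_+\mathcal{C}.
$$
Therefore $\mathsf{P}^2=b^2-4-v^2+4(v-b+1)_+^2+(v-2b+4)_+^2$, and
$$
\Phi(b):=\int_{v\geqslant0}\mathsf{P}^2dv=\frac23b^3-4b+\frac43+\frac16(4-b)_+^3.
$$
For $G=G_{(1,1,0)}$ this gives
$$
\frac{S(\W;G)}{2}\approx\frac{3}{2V}\Big(\int_3^d\Phi(b)\,db+\frac{\Phi(3)}4\Big)=\rho-\frac{(1-a)_+^4}{16V}\leqslant\rho.
$$

The other homogeneous surfaces are planes that correspond to points $o\in\mathbf{e}$. As $-K_\Sigma-\mathbf{e}$ is nef and big, Kawamata--Viehweg vanishing shows that every nef line bundle on $\Sigma$ cuts out a complete linear series on $\mathbf{e}$. So the largest average order at $o$ of a basis of the graded piece of degree $v$ is $\ord_o(\mathsf{N}\vert_{\mathbf{e}})+\frac12\mathsf{P}\cdot\mathbf{e}$. This is at most $\frac v2$, because $\ord_o(\mathsf{N}\vert_{\mathbf{e}})\leqslant\frac14\mathsf{N}\cdot\mathbf{e}$ and $(\mathsf{P}+\mathsf{N})\cdot\mathbf{e}=v$. Hence these planes have $S\lesssim\frac12S(\W;G)$, and Lemma~\ref{cone}(ii) applies.
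\end{proof}

\begin{lemma}\label{onQ}
If $p\in\Qt\setminus E$, then $\Lambda_p(W)\lesssim\mu$.
\end{lemma}

\begin{proof}
Take standard coordinates with origin $p$, so that $h(0)\ne0$. The weights $(0,1,1)$ degenerate $C$ to the divisor $C^0$ with equation $h(t)$. Put $\W=\gr W$. Since $\frac{q+\sigma}{2-c}\leqslant\mu$, Lemmas~\ref{degeneration} and \ref{cone}(i) reduce us to proving $\Lambda_{p'}(\W)\lesssim\mu$ for all points $p'\ne p$ with $t=0$.

Suppose that $p'\in Q$. Degenerate by the order in $z$ and then by the order in $t$, using the coordinates $t,s,z$. By \eqref{flag}, we get monomials whose average exponents are $\approx\tau,\sigma,q$. As $s\neq0$ at $p'$, we have $\Lambda_{p'}(\W)\lesssim\max\{\tau,\frac q{1-c}\}\leqslant\mu$.

Suppose that $p'\notin Q$. Then we may forget the blow up and the boundary. The substitutions $x_0\mapsto x_0+bx_1$, $x_2\mapsto x_2+bx_3$ preserve $Q$, $p$ and the weights. So we may assume that $x_1=x_2=0$ at $p'$. The weights $(0,1,0)$ fix $p'$, and the initial form of the equation of $Q$ is $x_0x_3$. To find the initial forms of the other cubics, lift $h$, $sh$, $s^2h$ to cubics by writing $x_3$ for $st$ only as often as the degree requires. We find that the initial forms of $\M_{C^0}$ span $x_0x_3\HH$ together with
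\begin{equation}\label{three}
\begin{array}{ll}
h,\ x_1^2x_3,\ x_1x_3^2&\text{if }\deg h=3,\\
x_0h,\ x_2h,\ x_1x_2x_3&\text{if }\deg h=2,\\
x_0^2h,\ x_0x_2h,\ x_2^2h&\text{if }\deg h=1.
\end{array}
\end{equation}
Here $h$ is viewed as a form of degree $\deg h$ in $x_0,x_1$. This computation does not use $h(0)\ne0$.

If $\deg h\in\{2,3\}$, we get $\M_{\deg h}$ with $w=h$, which is a unit at $p'$. A further degeneration with the weights $(1,0,0)$ gives monomials, and $\Lambda_{p'}(\W)\lesssim\max\{n_1,n_2\}\leqslant\rho$ by Lemma~\ref{models}.

If $\deg h=1$, we get $\M_1$ in the coordinates $(x_0,x_2,x_3,h)$, with $w=x_0x_3$. Degenerate with weight $-1$ for $h$ and weight $0$ for $x_2,x_3$. This moves $p'$ to a point where $h=x_2=0$ and $x_3\neq0$, and it gives monomials. Hence $\Lambda_{p'}(\W)\lesssim\max\{n_1,n_3\}\leqslant\rho$.

Finally, suppose that $h$ is constant, so that $e=3$. After degenerating with the weights $(1,-1,0)$, the system consists of the common weight spaces of $W_{C^0}$ for $(1,0,1)$ and $(0,1,1)$. Near $p'$, its basis divisors are supported on $\{st=0\}$. An element of weights $(mi,mk)$ has the form $t^{mi}s^{mk}F(z/st)$ for a polynomial $F$. Its degree in $x_1,x_2,x_3$ is at most $md$, so it is divisible by $x_3^{m(i+k-d)_+}$. Since $x_3=st(1+z/st)$, we get
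$$
\deg F\geqslant\ord_0F+m(i+k-d)_+.
$$
The orders of this element along $\{s=0\}$ and $\{t=0\}$ are $mk-\deg F$ and $mi-\deg F$. Using bases that are also compatible with the order in $z$, we see that these planes have $S\lesssim\sigma-\eta$ and $S\lesssim\tau-\eta\leqslant\sigma-\eta$, where $\eta$ is the average of $(i+k-d)_+$.

In \eqref{flag}, the weights $(i,k)$ fill the rectangle $[u,u+\beta]\times[u,u+\alpha]$. The function $i+k-d$ is positive on a corner triangle with legs $(a-1+2u)_+$ for $u\leqslant1$, and $d-2u$ for $u\geqslant1$. Hence
$$
\eta=\frac1V\int_0^1(a-1+2u)_+^3du+\frac1V\int_1^{d/2}(d-2u)^3du=\frac{2(a+1)^4-(a-1)_+^4}{8V}.
$$
It follows that
$$
8V\big(U_3-5(\sigma-\eta)\big)=\begin{cases}\frac15(7a^2+10a-5)^2+\frac65a^4&\text{if }a\leqslant1,\\ 6a^2(a^2+8a-4)&\text{if }a\geqslant1.\end{cases}
$$
Thus $\sigma-\eta\leqslant\frac{U_3}5\leqslant\kappa=\mu$.
\end{proof}

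\begin{lemma}\label{onE}
Suppose that $p\in E$, and let $j$ be the index of $\pi(p)$.
\begin{enumerate}
\item[(i)] If $p\notin\Qt$, then $\Lambda_p(W)\lesssim\mu$.
\item[(ii)] If $p\in\Qt$, $j=1$ and $a\geqslant1$, then the number $\Lambda_p(W)$ computed without the boundary is $\lesssim\mu$.
\item[(iii)] If $C=C_4$ and $j\geqslant2$, there is a divisor over $X$ with $A=j+1$ and $S=R_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take standard coordinates with origin $\pi(p)$ such that $g(0)=1$ and $h=t^j+\cdots$. Put $\nu=\max\{j,2\}$ and $w=x_2-x_1^\nu$. We first show that, in suitable coordinates, the weights $(1,\nu,\nu)$ degenerate $\M_C$ to $\M_j$.

Let $j\geqslant2$. We may assume that $h=t^j$, by moving the third root of $h$ to infinity if $j=2$. The initial form of $z$ is $x_3$. Lift $\varphi$, $s\varphi$, $s^2\varphi$ to cubics as in the previous proof. Up to sign, their initial forms are $w$, $x_2w$, $x_1x_2x_3$ for $j=2$, and $w$, $x_1^2x_3$, $x_1x_3^2$ for $j=3$, as required.

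Let $j=1$. On $C$ we have $s=t+bt^2+\cdots$. Take $x_1$, $x_3$, $x_2-x_1-bx_3$ as the new coordinates $x_1,x_2,x_3$. Then $z$ has initial form $w$. In the local coordinates $x_1,x_3$ on $Q$, the initial forms of $\varphi$ and $s$ are $x_3$ and $x_1$. Take a cubic that restricts to $s^k\varphi$, where $0\leqslant k\leqslant 2$. Subtracting elements of $z\HH$, we can arrange that its initial form is not divisible by $w$. This initial form is then $x_1^kx_3$ modulo $w\HH$. Thus we get $\M_1$.

In all cases, the limit of $C$ in the affine chart is the smooth curve $\{w=x_3=0\}$. The limit of $Q$ is $\{w=0\}$ for $j=1$, and $\{x_3=0\}$ for $j\geqslant2$. The degeneration acts trivially on the fiber of $E$ over the origin. Let $p_1$ and $p_2$ be the origins of the charts with coordinates
$$
(x_1,\,w,\,x_3/w)\qquad\text{and}\qquad(x_1,\,x_3,\,w/x_3).
$$
The limit of $\Qt$ meets the fiber in $p_2$ if $j=1$, and in $p_1$ if $j\geqslant2$. Degenerate once more, with the weights $(0,0,\pm1)$, and call the result $\W$. In case (i), we choose the sign so that $p$ goes to $p_1$ if $j=1$, and to $p_2$ if $j\geqslant2$. This limit point is not on the boundary. In case (ii), the limit point is $p_2$.

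We apply Lemma~\ref{cone}(ii) at $p_1$ and Lemma~\ref{cone}(iii) at $p_2$. The exceptional divisors to be tested have weights $(1,\nu,\nu)$ and, at $p_2$ only, $(1,\nu,0)$ in the coordinates $x_1,x_2,x_3$. Both have log discrepancy $\nu+1$. By Lemma~\ref{models}, their $S$-values are $\approx n_1+\nu(n_2+n_3+\gamma-1)$ and $\approx n_1+\nu(n_2+\gamma)$, that is,
$$
\begin{array}{c|c|c|c}
&j=1&j=2&j=3\\ \hline
(1,\nu,\nu)&[10,104,252,200,50]&R_2&R_3\\
(1,\nu,0)&[6,72,228,264,86]&[6,72,240,264,66]&[8,96,288,256,64]
\end{array}
$$
The degeneration does not change the average weight for $(1,\nu,\nu)$, so the first row proves (iii). Its entries are at most $(\nu+1)\mu$. In the second row, the entries for $j\geqslant2$ are at most $(\nu+1)\rho$. The entry for $j=1$ is needed only in case (ii), where it is at most $\frac32(q+\sigma)=[6,72,234,264,81]$ because $a\geqslant1$.

It remains to test the homogeneous surfaces. The planes $x_1=0$ and $x_2=0$ have $S\approx n_1\leqslant\rho$ and $S\approx n_2\leqslant\rho$. The plane $x_3=0$ passes only through $p_1$, which we use only for $j=1$, and then $S\approx n_3\leqslant\rho$.

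The forms of Lemma~\ref{models} of given weights span $w^{m(1-r)_+}$ times a monomial times all binary forms in $x_1^\nu,x_2$ of some degree $n$. A basis of these binary forms has average order at most $\frac n2$ at any point, while the average of $i_1$ in this weight space is at least $\frac{\nu n}2\geqslant n$. Hence the surfaces $x_2=bx_1^\nu$ with $b\ne0$ have $S\lesssim\gamma+\frac{n_1}2\leqslant q$, and
$$
S(\W;E)\lesssim n_3+\gamma-1+\frac{n_1}2\leqslant[3,28,72,76,19]\leqslant\frac{R_2}3.
$$
These inequalities hold coefficient by coefficient. This proves (i) and (ii).
\end{proof}

\begin{lemma}\label{indexone}
If $p\in\Qt\cap E$ and $\pi(p)$ has index $1$, then $\Lambda_p(W)\lesssim\mu$.
\end{lemma}

\begin{proof}
Take standard coordinates with origin $\pi(p)$ such that $g(0)=1$ and $h=t+\cdots$.

Suppose that $a\leqslant1$. The weights $(0,1,1)$ and then $(1,0,1)$ degenerate $C$ to the divisor $C'$ with equation $t$. The limit of $p$ is the origin of the chart with coordinates $t$, $s$, $y=z/t$. In these coordinates the limit system is homogeneous for $(0,1,1)$ and $(1,0,0)$, so Lemma~\ref{cone}(ii) applies. By \eqref{flag} and \eqref{toric}, the divisors $G_{(0,1,1)}$, $\Qt$, $E$ contribute $\frac{q+\sigma}{2-c}$, $\frac q{1-c}$, $\tau+f$. These numbers are at most $\mu$ by Claim.

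The remaining surfaces are $s+by=0$. For $b=0$ this is the plane $x_2=0$, which has $S\lesssim\rho$ by Lemma~\ref{models} and \eqref{three} with $h=t$. For $b=1$ it is the plane $x_3=0$. The substitution $t\mapsto1/t$ turns it into the plane $x_2=0$ for $h=t^2$, so again $S\lesssim\rho$.

Let $b\ne0,1$. The forms of degree $md$ with weights $(mi,mk)$ for $(1,0,1)$ and $(0,1,1)$ are a fixed monomial times all binary forms in $x_1x_2,z$ of degree $m\min\{i,k,d-i,d-k\}$. By \eqref{flag}, the order $mu$ in $z$ occurs in this weight space of $W_{C'}$ exactly when
$$
i\geqslant\max\{u,1\},\quad d-i\geqslant\max\{u,2-u\},\quad k\geqslant u,\quad d-k\geqslant\max\{u,1\}.
$$
These conditions persist as $u$ increases to $\min\{i,k,d-i,d-k\}$. So the weight space consists of all forms of these weights that are divisible by a certain power of $z$. Hence the surface $x_1x_2+bz=0$ has $S$-value at most that of $\Qt$, and we are done.

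Suppose that $a\geqslant1$. The weights $(1,1,2)$ degenerate $C$ to $\Gamma_1$, and $p$ to the origin $p^0$ of the chart with coordinates $t$, $s$, $y=z/(s-t)$. All three have weight $1$. Put $\W=\gr W$. Since $\frac{U_1}{3-c}\leqslant\mu$, it suffices by Lemma~\ref{cone}(i) to bound $\Lambda_{p'}(\W)$ for $p'\ne p^0$.

If $p'\in\Qt\setminus E$, we use Lemma~\ref{onQ} for $\Gamma_1$. If $p'\notin\Qt$, the boundary plays no role. The threshold of a homogeneous divisor at $p'$ is at least its threshold at $p^0$, so Lemma~\ref{onE}(ii) for $\Gamma_1$ gives the bound.

If $p'\in\Qt\cap E$, degenerate by the order in $y$. Near $p'$, the basis divisors are then supported on the transversal surfaces $\Qt=\{y=0\}$ and $E=\{s=t\}$. The first contributes $\frac q{1-c}$. By \eqref{flag}, each weight space is $y^{mu}(s-t)^{m(u-1)_+}$ times the span of the monomials on an antidiagonal of an $m\beta\times m\alpha$ rectangle, where $\beta\leqslant\alpha$. The integral over the rescaled rectangle of half the lattice length of these antidiagonals is $\frac{\alpha\beta^2}2-\frac{\beta^3}6$. So $E$ contributes
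$$
f+\tau-\frac1V\int_0^{d/2}\beta^3du=[3,28,66,44,11]\leqslant\frac{R_2}3\leqslant\mu.\qedhere
$$
\end{proof}

Only finitely many points of $X$ remain. They are the reason for allowing the curves $\Gamma_2$ and $\Gamma_3$ above.

\begin{proposition}
Let $p\in\Qt\cap E\subset X$ lie over a point of index $j\geqslant2$, and let $G$ be the divisor defined by the weights $(1,j,j+1)$ at $\pi(p)$. Then $\Lambda_p(W_{C_4})\lesssim\kappa$. If $\mu<\kappa$, then every prime divisor $F\neq G$ over $X$ with center $p$ satisfies $S(F)<\kappa A(F)$.
\end{proposition}

\begin{proof}
After scaling the coordinates, these weights degenerate $C_4$ to $\Gamma_j$. The limit of $p$ is the origin of the chart with coordinates $t$, $s$, $z/(s-t^j)$, whose weights are $(1,j,1)$. Every other point $p'$ of this chart either lies outside $\Qt\cap E$ or lies over a point of index $1$. So Lemmas~\ref{general}--\ref{indexone} give
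\begin{equation}\label{punctured}
\Lambda_{p'}(\gr W_{C_4})\leqslant\Lambda_{p'}(W_{\Gamma_j})\leqslant\mu_m,
\end{equation}
where $\mu_m=\mu+O(1/m)$ does not depend on $p'$. Since $\frac{U_j}{j+2-c}\leqslant\kappa$ by Claim, the first assertion follows from Lemmas~\ref{degeneration} and \ref{cone}(i).

The divisor $G$ is extracted by the weighted blow up $\widehat{X}\to X$ with weights $(1,j,1)$ in the local coordinates $t$, $s$, $z/\varphi$. Let $D$ be a basis divisor compatible with $G$ and $F$, and let $\widehat{D}$ and $\widehat{Q}$ be the proper transforms of $D$ and $\Qt$. The restriction of $\widehat{D}$ to $G$ is cut out by the initial forms. By \eqref{punctured} and inversion of adjunction, as in Lemma~\ref{cone}, the pair $(\widehat{X},G+c\widehat{Q}+\frac1{\mu_m}\widehat{D})$ is log canonical near $G$.

Let $\widehat{A}$ be the log discrepancy of $F$ for $(\widehat{X},G+c\widehat{Q})$. This pair is purely log terminal, so $\widehat{A}>0$. We have $A(F)=A(G)\ord_F(G)+\widehat{A}$ and
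$$
\ord_F(D)\leqslant\ord_G(D)\ord_F(G)+\mu_m\widehat{A}.
$$
Letting $m\to\infty$, we obtain $S(F)\leqslant\kappa A(G)\ord_F(G)+\mu\widehat{A}<\kappa A(F)$.
\end{proof}

Lemmas~\ref{general}--\ref{indexone} and Proposition give $\Lambda_p(W_{C_4})\lesssim\kappa$ for every $p\in X$, so that $\delta(X,c\Qt;L)\geqslant\frac1\kappa$. The opposite inequality follows from \eqref{flag}, \eqref{toric} and Lemma~\ref{onE}(iii). This proves \eqref{main}.

Finally, let $e=2$, $a=1$ and $c=0$. The four terms in \eqref{main} are
$$
\frac{60}{43},\qquad\frac{80}{73},\qquad\frac{160}{153},\qquad\frac{180}{167},
$$
so $\delta(X)=\frac{160}{153}$. The numbers \eqref{five} are $\frac{43}{60}$, $\frac{73}{80}$, $\frac{53}{60}$, $\frac{167}{180}$, $\frac{221}{240}$, so $\mu=\frac{167}{180}<\kappa$. By Lemmas~\ref{general}--\ref{indexone}, we have $\delta_p(X)\geqslant\frac{180}{167}$ unless $p$ is one of the four points of $\Qt\cap E$ over the points of index $2$. Hence a divisor that computes $\delta(X)$ is centered at one of these four points. By Proposition, it is the corresponding divisor $G$. Conversely, each of these four divisors has $A=4$ and $S=U_2=\frac{153}{40}$. Theorem is proved.

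\end{document}
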